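# Galois theory for unfaithful extensions of structured ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rognes proved the main theorem of Galois theory for faithful Galois extensions $A\to B$ of commutative $S$-algebras. We remove the faithfulness hypothesis when $A$ is complex orientable, for every finite Galois group and in every Bousfield localization. Each fixed algebra $B^{hK}$ is then separable and dualizable over $A$, and is Galois over $A$ if $K$ is normal. For connected $B$ these are all the connected, separable and dualizable intermediate algebras. For arbitrary $A$ we prove the same results for groups of square-free order, and for all finite groups we obtain a Galois correspondence in which separability is tested after base change to $B$. For compact Lie Galois groups we show that faithfulness cannot be removed.

**Contents**

1. Introduction
2. Unfaithful Galois extensions
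3. Closed categories of equivariant module spectra
4. Dualizability of fixed $S$-algebras
5. Galois theory I
6. Galois theory II
7. Counterexamples

## 1. Introduction

This paper starts from three facts: (1) the main theorem of Galois theory for commutative $S$-algebras, due to John Rognes [Rog08, 1.2], assumes that the extension is faithful, (2) Ben Wieland observed that Galois extensions need not be faithful [Rog:u], and (3) unfaithful extensions are plentiful, since they arise from wildly ramified group actions in characteristic $p$. We ask how much of the Galois correspondence holds for them.

Fix a spectrum $E$, and localize everything at $E$. Suppose that a finite group $G$ acts on a commutative $A$-algebra $B$. Then $A\to B$ is a *$G$-Galois extension* if
$$i\colon A\to B^{hG}\qquad\text{and}\qquad h\colon B\wedge_AB\to F(G_+,B),\quad b\wedge b'\mapsto\bigl(g\mapsto b\cdot g(b')\bigr),$$
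are equivalences. It is *faithful* if $B\wedge_A(-)$ kills no non-trivial module. This happens exactly when the Tate spectrum $B^{tG}$ vanishes [Rog08, 6.3.3]. A commutative $A$-algebra $C$ is *separable* if its multiplication has a bimodule section, and *connected* if $\pi_0C$ has exactly two idempotents. It is *dualizable* if it is so as an $A$-module.

**Examples 1.1.** Let $E=S$ and $A=B^{hG}$. The following extensions are Galois (see Section 2.2).

(a) $G=C_p$ acts trivially on $B=H\mathbb F_p$. This is Wieland's unfaithful extension.

(b) A finite $p$-group $G$ acts on any commutative $H\mathbb F_p$-algebra $B$ through $H\mathbb F_p$-algebra maps.

(c) A finite group $G$ acts on a field $k$ of characteristic $p$ with kernel a $p$-group $P$, and $B=Hk$. This is unfaithful if $P\ne1$.

The following is our main result.

**Theorem 1.2.** *Let $A\to B$ be an $E$-local $G$-Galois extension, with $G$ finite. Suppose that $A$ is complex orientable. More generally, it suffices that $A\to B\times A'$ is faithful for some complex orientable, dualizable commutative $A$-algebra $A'$.*

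*(a) For every subgroup $K\subset G$, the algebra $B^{hK}$ is separable and dualizable over $A$, and $B^{hK}\to B$ is $K$-Galois.*

*(b) If $K$ is normal, then $A\to B^{hK}$ is $G/K$-Galois.*

*(c) If $B$ is connected, then $K\mapsto B^{hK}$ is a bijection from the subgroups of $G$ to the equivalence classes of factorizations $A\to C\to B$ with $C$ connected, separable and dualizable over $A$.*

The case $A'=0$ is that of faithful extensions. The case $A'=A$ covers all Galois extensions of algebras over $MU$ or $H\mathbb Z$, including Examples 1.1. The case $A'=A\wedge_{ko}ku\simeq A\wedge C_\eta$ covers all Galois extensions of $ko$-algebras.

The correspondence in [Rog08] also requires $C\to B$ to be faithful. That condition has to be replaced, since in Wieland's example it excludes $C=A$.

Under a condition on the orders of the groups, no hypothesis on $A$ is needed.

**Theorem 1.3.** *Let $A\to B$ be any $E$-local $G$-Galois extension, with $G$ finite. Conclusions (a) and (b) of Theorem 1.2 hold for each subgroup $K$ such that $p^2\nmid|G|$ for all primes $p$ dividing $|K|$. If $|G|$ is square-free, all three conclusions hold.*

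There is also a correspondence that needs no hypothesis on $A$ or on $|G|$. Write $C^\wedge_B$ for the *completion of $C$ along $B$*, the totalization of the Amitsur complex of $C\to B$ [Rog08, 8.2.1].

**Theorem 1.4.** *Let $A\to B$ be any $E$-local $G$-Galois extension, with $G$ finite. Then $B^{hK}\to B$ is $K$-Galois for every $K\subset G$. If $B$ is connected, then $K\mapsto B^{hK}$ is a bijection from the subgroups of $G$ to the equivalence classes of factorizations $A\to C\to B$ such that $B\wedge_AC$ is separable over $B$ and $C\to C^\wedge_B$ is an equivalence.*

Rognes proved the forward part of his correspondence for faithful extensions with stably dualizable Galois groups, such as compact Lie groups [Rog08, 7.2.3]. In that generality faithfulness is needed, even over $H\mathbb Q$. Let $\mathbb T$ be the circle group.

**Theorem 1.5.** *There is a $(\mathbb T\times C_2)$-Galois extension $A\to B$ of commutative $H\mathbb Q$-algebras such that $A\to B^{h\mathbb T}$ is not $C_2$-Galois.*

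We have not been able to decide whether Theorem 1.2 holds for all $A$ and all finite $G$. See Question 7.2.2.

The faithful theory has been extended to profinite groups by Behrens and Davis [BD10], and to general stable homotopy theories by Mathew [Mat16]. Naumann and Pol [NP] and Ramzi [Ram] have related it to the theory of separable algebras. Keidar [Kei] treats dualizable groups in presentably symmetric monoidal categories. To our knowledge, all earlier theorems that make $B^{hK}$ separable or Galois over $A$ assume faithfulness.

Theorem 1.4 is formal, and is close to what Mathew's theory gives in the category of $B$-complete modules. Theorems 1.2 and 1.3 are not formal: their analogues fail in general stable homotopy theories (Example 7.2.1).

The main step is to show that $B^{hK}$ is dualizable over $A$. In [Rog08, 7.2.5] this is descended from $B$, which requires faithfulness. We instead construct a dualizable module having $B^{hK}$ as a retract. We take the $K$-fold smash power of $B$ over $A$, regard it as a Hill–Hopkins–Ravenel norm [HHR16], and coinduce it to a unitary group $U\supset G$. For $U$ we can apply the unipotence theorem of Mathew, Naumann and Noel [MNN17], in the form given by Pol and Williamson [PW]. The use of norms and of unitary embeddings recalls the arguments of Evens and of Venkov for finite generation of group cohomology. For Theorem 1.3 we use the Tate diagonal of Nikolaus and Scholze [NS18].

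Chapter 2 contains the formal part of the theory, and Chapter 3 the equivariant preliminaries. The two dualizability theorems are proved in Chapter 4. Chapters 5 and 6 give the forward and converse parts of the correspondence, and Chapter 7 gives the counterexamples.

## 2. Unfaithful Galois extensions

### 2.1. Conventions

We work with $\infty$-categories [Lur17]. Let $\mathcal M_A$ be the category of $E$-local $A$-modules. Smash products and colimits are implicitly $E$-localized, and dualizability refers to this localized product. We write $\mathcal C_A(-,-)$ for spaces of commutative $A$-algebra maps.

If $G$ acts on $B$, let $\mathcal M_B^{hG}$ be the category of $B$-modules in $E$-local spectra with $G$-action. A $G$-space $Z$ gives an algebra $F(Z_+,B)$ in this category, with the conjugation action, and $F(G/K_+,B)^{hG}\simeq B^{hK}$.

We use four results from [Rog08].

- **(R1)** [6.2.1] If $A\to B$ is Galois, then $B$ is dualizable over $A$.
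- **(R2)** [6.2.4] If $A\to R$ is faithful and dualizable, and $R\wedge_AM$ is dualizable over $R$, then $M$ is dualizable over $A$.
- **(R3)** [7.1.3] If $A\to B$ is $G$-Galois and $A\to R$ is dualizable, then $R\to R\wedge_AB$ is $G$-Galois.
- **(R4)** [8.2.4, 8.2.7] If $C\to B$ is faithful and dualizable, then $C\simeq C^\wedge_B$. If a finite group $K$ acts on $B$ through $C$-algebra maps and $h\colon B\wedge_CB\to F(K_+,B)$ is an equivalence, then $C^\wedge_B\simeq B^{hK}$.

### 2.2. Complete modules

For $A=B^{hG}$, the symmetric monoidal functor $B\wedge_A(-)\colon\mathcal M_A\to\mathcal M_B^{hG}$ has right adjoint $(-)^{hG}$. Let $\epsilon_N\colon B\wedge_AN^{hG}\to N$ be the counit. For $N=F(G_+,B)$ this is the map $h$.

**Lemma 2.2.1.** *Let a compact Lie group $G$ act on $B$. If $F(G_+,B)$ lies in the thick subcategory of $\mathcal M_B^{hG}$ generated by $B$, then $B^{hG}\to B$ is $G$-Galois.*

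*Proof.* The modules $N$ for which $\epsilon_N$ is an equivalence form a thick subcategory containing $B$. ∎

This applies to Examples 1.1(a) and (b), because the regular representation of a $p$-group over $\mathbb F_p$ is an iterated extension of trivial ones. In (c) the same remark builds $F(G_+,B)$ from $F(G/P_+,B)$, which is a sum of copies of $B$ by classical Galois descent. If $P\neq1$, then $B^{tG}$ maps to the non-trivial ring $B^{tP}$, so it is non-trivial.

From now through Chapter 6, $G$ is finite and $A\to B$ is an arbitrary $E$-local $G$-Galois extension.

**Lemma 2.2.2.** *For each $N\in\mathcal M_B^{hG}$ the counit $\epsilon_N$ is an equivalence. There is also an equivalence $B\wedge_AN_{hG}\simeq N$.*

*Proof.* Let $G$ act on $B\wedge_AN$ through $N$ alone. The action map $B\wedge_AN\to N$ is adjoint to a $G$-map
$$B\wedge_AN\to\prod_GN,\qquad b\wedge n\mapsto\bigl(g\mapsto b\cdot g(n)\bigr),$$
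with coinduced target. It is obtained from $h$ by applying $(-)\wedge_BN$, so it is an equivalence.

The homotopy fixed points and the homotopy orbits of the target are both $N$. The functor $B\wedge_A(-)$ commutes with homotopy orbits, and by (R1) also with homotopy fixed points. ∎

**Definition 2.2.3.** An $A$-module $M$ is *complete* if the unit $M\to(B\wedge_AM)^{hG}$ is an equivalence.

Every dualizable module $M$ is complete, because $(B\wedge_AM)^{hG}\simeq B^{hG}\wedge_AM\simeq M$.

### 2.3. Fixed $S$-algebras

**Proposition 2.3.1.** *Let $K\subset G$ and $C=B^{hK}$. There is a $G$-equivariant equivalence of $B$-algebras $B\wedge_AC\simeq F(G/K_+,B)$, and $C\to B$ is $K$-Galois.*

*Proof.* The first claim is Lemma 2.2.2 for $N=F(G/K_+,B)$. By naturality, $B\wedge_AC\to B\wedge_AB$ corresponds to pullback along $G\to G/K$.

Let $e\in\pi_0(B\wedge_AC)$ be the characteristic function of the coset $K$. Multiplication identifies $(B\wedge_AC)[e^{-1}]$ with $B$ as a $C$-algebra. Therefore
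$$B\wedge_CB\simeq(B\wedge_AB)[e^{-1}]\simeq F(K_+,B).$$
This composite is the map $h$ for $C\to B$. The fixed point condition holds by definition. ∎

## 3. Closed categories of equivariant module spectra

### 3.1. Modules over Borel spectra

For a compact Lie group $H$, let $\mathrm{Sp}^H$ be the category of genuine $H$-spectra [LMS86], [MNN17]. The orbits $H/L_+$ are compact, dualizable generators. The fixed point functors $(-)^L$ preserve colimits and jointly detect equivalences, and so do the geometric fixed point functors $\Phi^L$.

Call a map $f$ an *$E$-equivalence* if $E\wedge f$ is an equivalence. It is the same to ask that all $f^L$, or all $\Phi^Lf$, be $E$-equivalences of spectra. Functors that preserve colimits commute with $E\wedge(-)$, so they preserve $E$-equivalences. Hence an adjunction between two such functors passes to the $E$-localizations.

The forgetful functor $u$ from $\mathrm{Sp}^H$ to spectra with $H$-action has a fully faithful right adjoint $R\mapsto\underline R$, with $\underline R^L=R^{hL}$.

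**Definition 3.1.1.** Let $R$ be an $E$-local commutative $S$-algebra with $H$-action. We write $\mathcal G_H(R)$ for the category of $\underline R$-modules in $\mathrm{Sp}^H$, localized at the $E$-equivalences.

This is a closed symmetric monoidal category, generated by the dualizable objects $\underline R\wedge H/L_+$. There are colimit-preserving symmetric monoidal functors
$$\mathcal M_{R^{hH}}\xrightarrow{\ \iota\ }\mathcal G_H(R)\xrightarrow{\ u\ }\mathcal M_R^{hH},\qquad \iota(V)=\underline R\wedge_{R^{hH}}V .$$
The right adjoint of $\iota$ is $(-)^H$. Since fixed points preserve colimits, we have $\iota(V)^L\simeq R^{hL}\wedge_{R^{hH}}V$. The case $L=H$ shows that $\iota$ is fully faithful.

For the rest of this chapter $A$ has the trivial action.

**Lemma 3.1.2.** *Let $K$ be a finite subgroup of a compact Lie group $U$. Coinduction $\mathcal G_K(A)\to\mathcal G_U(A)$ preserves dualizable objects, and $u(\operatorname{Coind}X)\simeq F(U_+,uX)^{hK}$.*

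*Proof.* Before localization, restriction has a left adjoint $\operatorname{Ind}$ and a right adjoint $\operatorname{Coind}$. The latter preserves colimits, because restriction preserves compact objects. So both adjunctions pass to the localizations.

The formula for $u(\operatorname{Coind}X)$ is the usual description of coinduction. It survives localization because $U$ is a finite free $K$-complex, so that the right hand side is a finite limit.

Let $X$ be dualizable, with dual $DX$. The projection formula $\operatorname{Ind}(DX\wedge\operatorname{Res}Y)\simeq\operatorname{Ind}(DX)\wedge Y$ gives, by adjunction,
$$F(\operatorname{Ind}DX,Y)\simeq\operatorname{Coind}(X\wedge\operatorname{Res}Y).$$
Thus $F(\operatorname{Ind}DX,-)$ preserves colimits. The canonical map $D(\operatorname{Ind}DX)\wedge Y\to F(\operatorname{Ind}DX,Y)$ is an equivalence for dualizable $Y$, and these generate, so it is an equivalence for all $Y$. Hence $\operatorname{Ind}DX$ is dualizable, and so is its dual $\operatorname{Coind}X$. ∎

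### 3.2. The norm functor

For a finite group $K$, the norm $N_e^K\colon\mathrm{Sp}\to\mathrm{Sp}^K$ is symmetric monoidal and preserves sifted colimits. It lifts the smash power $X\mapsto X^{\wedge K}$ with its permutation action, and there are natural equivalences $\Phi^LN_e^KX\simeq X^{\wedge K/L}$. See [HHR16, §2 and App. B] and [BH21, §9].

**Proposition 3.2.1.** *There is a symmetric monoidal functor $\mathcal N\colon\mathcal M_A\to\mathcal G_K(A)$ such that $u\mathcal N(M)$ is the smash power $M^{\wedge_AK}$, with $K$ permuting the factors. In particular, $\mathcal N$ preserves dualizable objects.*

*Proof.* We first work without localization. Since $N_e^K$ preserves geometric realizations, it induces a symmetric monoidal functor from $A$-modules to $N_e^KA$-modules. The $K$-invariant multiplication $A^{\wedge K}\to A$ is adjoint to a map of commutative algebras $N_e^KA\to\underline A$. Put
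$$\mathcal N(M)=\underline A\wedge_{N_e^KA}N_e^KM .$$
Its image under $u$ is $A\wedge_{A^{\wedge K}}M^{\wedge K}=M^{\wedge_AK}$.

The formula for $\Phi^LN_e^K$ shows that $N_e^K$ preserves $E$-equivalences, and base change does too. By the universal property of symmetric monoidal localization [Lur17, 4.1.7.4], $\mathcal N$ passes to the $E$-local categories. ∎

### 3.3. Unitary groups

The next result is [PW, Thm. 6.4], and goes back to [MNN17, §7]. We recall the proof, since this is the only place where an orientation is used. Write $A^{BU}=F(BU_+,A)$, where $BU$ is the classifying space of the compact group $U=U(n)$.

**Proposition 3.3.1.** *If $A$ is complex orientable and $U=U(n)$, then $\iota\colon\mathcal M_{A^{BU}}\to\mathcal G_U(A)$ is an equivalence.*

*Proof.* It suffices to show, before localization, that $\underline A\wedge X$ lies in the thick subcategory generated by $\underline A$ for each finite $U$-spectrum $X$. Such modules have the form $F(DX,\underline A)$, so maps and equivalences between them can be constructed after applying $u$.

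Let $T\subset U$ be the maximal torus. For each character $\lambda$ of $T$, the Thom class gives $\underline A\wedge S^\lambda\simeq\Sigma^2\underline A$. Each $T$-orbit is a product of unit circles $S(\lambda)$. So the assertion holds for $T$ in place of $U$.

Suitable monomials in the Chern classes in $A^*(BT)$ restrict to a basis of $A^*(U/T)$, one of them being $1$. They define an equivalence from $\underline A\wedge U/T_+$ to a finite sum of suspensions of $\underline A$, with one summand equal to $\underline A$. Thus $\underline A\wedge X$ is a retract of
$$\underline A\wedge U/T_+\wedge X\simeq\operatorname{Ind}_T^U(\underline A\wedge X).$$
By the case of $T$, this lies in the thick subcategory generated by $\underline A\wedge U/T_+$, hence in that generated by $\underline A$. ∎

## 4. Dualizability of fixed $S$-algebras

### 4.1. Complex orientable ground rings

**Theorem 4.1.1.** *If $A$ is complex orientable, then $B^{hK}$ is dualizable over $A$ for every $K\subset G$.*

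*Proof.* Embed $G$ in a unitary group $U$. Regard $B$ as a dualizable $A$-module, forgetting its $G$-action. By Proposition 3.2.1 and Lemma 3.1.2, the object $\operatorname{Coind}_K^U\mathcal N(B)$ of $\mathcal G_U(A)$ is dualizable. By Proposition 3.3.1 it has the form $\iota(V)$ for a dualizable $A^{BU}$-module $V$. Applying $u$ gives an equivalence
$$F\bigl(U_+,B^{\wedge_AK}\bigr)^{hK}\simeq A\wedge_{A^{BU}}V \tag{4.1.2}$$
of $A$-modules with $U$-action. We restrict the action to $G$ and extend scalars along the $G$-map $A\to B$. We now identify the two resulting objects of $\mathcal M_B^{hG}$.

*The right hand side.* It becomes $B\wedge_{A^{BU}}V$, formed along the composite $A^{BU}\to A\to B$. This composite is a $G$-equivariant algebra map whose source has the trivial action. It therefore factors, equivariantly, through an algebra map
$$\theta\colon A^{BU}\to B^{hG}\simeq A .$$
(In general $\theta$ is not the augmentation.) Let $M$ be the base change of $V$ along $\theta$. Then $M$ is a dualizable $A$-module, and the right hand side becomes $B\wedge_AM$, with $G$ acting only on $B$.

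*The left hand side.* The map $h$ is an equivalence $B\wedge_AB\simeq F(G_+,B)$ in $\mathcal M_B^{hG}$, where $G$ acts on the first smash factor. Its $K$-fold smash power over $B$ is a $(G\times K)$-equivariant equivalence
$$B\wedge_AB^{\wedge_AK}\simeq F\bigl(\operatorname{Map}(K,G)_+,B\bigr).$$
Here $G$ acts from the left and $K$ from the right on the finite set $\operatorname{Map}(K,G)$, by $(g\phi k)(x)=g\,\phi(kx)$. Extension of scalars commutes with the finite limit $F(U_+,-)^{hK}$. So the left hand side becomes $F(Z_+,B)$, where
$$Z=\bigl(U\times\operatorname{Map}(K,G)\bigr)/K .$$
The group $K$ acts freely and diagonally from the right, and $G$ acts diagonally from the left.

We have shown that
$$F(Z_+,B)\simeq B\wedge_AM\quad\text{in }\mathcal M_B^{hG}. \tag{4.1.3}$$

*The retraction.* For $\gamma\in G$, define $\phi_\gamma\in\operatorname{Map}(K,G)$ by $\phi_\gamma(x)=\gamma x$. Then $g\phi_\gamma k=\phi_{g\gamma k}$. Hence these functions determine an open and closed $G$-subspace $Z_0\cong(U\times G)/K$ of $Z$. The $G$-maps
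$$G/K\to Z_0,\quad\gamma K\mapsto[\gamma,\gamma],\qquad\qquad Z_0\to G/K,\quad[v,\gamma]\mapsto\gamma K,$$
compose to the identity. So $F(G/K_+,B)$ is a retract of $F(Z_+,B)$ in $\mathcal M_B^{hG}$.

Now take $G$-homotopy fixed points in (4.1.3). It follows that $B^{hK}$ is an $A$-module retract of $(B\wedge_AM)^{hG}$. This is $M$, because dualizable modules are complete. A retract of a dualizable module is dualizable. ∎

**Corollary 4.1.4.** *Suppose that $A\to B\times A'$ is faithful, where $A'$ is a complex orientable, dualizable commutative $A$-algebra. Then each $B^{hK}$ is dualizable over $A$.*

*Proof.* By (R3), $A'\to A'\wedge_AB$ is $G$-Galois. So $A'\wedge_AB^{hK}\simeq(A'\wedge_AB)^{hK}$ is dualizable over $A'$ by Theorem 4.1.1. Also, $B\wedge_AB^{hK}$ is dualizable over $B$ by Proposition 2.3.1. Apply (R2) with $R=B\times A'$. ∎

### 4.2. Sylow subgroups of prime order

In this section $A$ is arbitrary.

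**Lemma 4.2.1.** *Suppose that every $X\in\mathcal G_G(B)$ with $X^G\simeq*$ also has $X^K\simeq*$. Then $B^{hK}$ is dualizable over $A$.*

*Proof.* The object $Y=\underline B\wedge G/K_+$ is self-dual, corepresents $(-)^K$, and has $Y^G\simeq B^{hK}$. Let $X$ be the cofiber of the counit $\iota(Y^G)\to Y$. Then $X^G\simeq*$, so $X^K\simeq*$ and the map $Y\to X$ is null.

Thus $Y$ is a retract of $\iota(Y^G)$. It therefore lies in the image of $\iota$, and $Y\simeq\iota(B^{hK})$. Since $\iota$ is fully faithful and symmetric monoidal, the self-duality of $Y$ comes from one of $B^{hK}$. ∎

**Lemma 4.2.2.** *Let a finite group $P\rtimes Q$ act on a commutative $S$-algebra $B$, where $P$ has prime order. There is a $Q$-equivariant map of commutative $S$-algebras $B\to B^{tP}$.*

*Proof.* By [NS18, III.3.1] there is a unique lax symmetric monoidal transformation $X\to(X^{\wedge P})^{tP}$ of functors on spectra, the Tate diagonal. Uniqueness means that the space of such transformations is contractible, so the Tate diagonal is coherently invariant under $\operatorname{Aut}(P)$. For $X=B$ it is therefore a $Q$-equivariant algebra map, where $Q$ acts on $B$ as given and on $P$ by conjugation.

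The algebra $B^{\wedge P}$, with this $Q$-action and the permutation action of $P$, is induced from $Q$ to $P\rtimes Q$ in commutative $S$-algebras. The counit of that induction is a $(P\rtimes Q)$-equivariant algebra map $B^{\wedge P}\to B$. Apply $(-)^{tP}$ to it and compose with the Tate diagonal. ∎

**Theorem 4.2.3.** *If $p^2\nmid|G|$ for every prime $p$ dividing $|K|$, then $B^{hK}$ is dualizable over $A$.*

*Proof.* Let $X\in\mathcal G_G(B)$ have $X^G\simeq*$. By Lemma 4.2.1 it suffices to prove that $\Phi^LX\simeq*$ for all $L\subset K$.

First let $L$ be trivial. For each subgroup $H\subset G$, (R1) gives
$$\iota(B)^H\simeq B^{hH}\wedge_AB\simeq(B\wedge_AB)^{hH}\simeq F(G_+,B)^{hH}.$$
So the counit $\iota(B)\to F(G_+,\underline B)\simeq\underline B\wedge G_+$ is an equivalence. The underlying spectrum of $X$ is therefore $F_A(B,X^G)\simeq*$.

Next let $L\subset G$ be a subgroup whose order is not a prime power. Its Sylow subgroups $L_p$ are proper, and their indices have no common factor. So some integer combination of the $L$-sets $L/L_p$ has cardinality $1$. Its class in $\pi_0B^{hL}$ is a unit, because it restricts to $1$ in $\pi_0B$. Its class in $\pi_0\Phi^L\underline B$ is zero. Hence $\Phi^L\underline B\simeq*$ and $\Phi^LX\simeq*$.

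Let $\mathcal F_p$ be the family of $p$-subgroups of $G$, with universal space $E\mathcal F_p$. By the two cases just treated,
$$\bigvee_{p\,\mid\,|G|}E\mathcal F_{p+}\wedge X\longrightarrow X$$
is an equivalence on all geometric fixed points. Therefore $(E\mathcal F_{p+}\wedge X)^G\simeq*$ for each $p$.

It remains to treat a non-trivial $p$-subgroup $P\subset K$. By hypothesis $P$ has order $p$ and is a Sylow subgroup of $G$. The geometric fixed points of $E\mathcal F_{p+}\wedge X$ are thus concentrated at the conjugates of $P$. The formula for adjacent families [LMS86, V.7] gives
$$(\Phi^PX)_{hW}\simeq(E\mathcal F_{p+}\wedge X)^G\simeq*,\qquad W=N_G(P)/P .$$

By the Schur–Zassenhaus theorem, $N_G(P)=P\rtimes Q$ with $Q\cong W$. The spectrum $\Phi^PX$ is a $Q$-equivariant module over $\Phi^P\underline B\simeq B^{tP}$. Lemma 4.2.2 makes it an object of $\mathcal M_B^{hQ}$. The extension $B^{hQ}\to B$ is $Q$-Galois by Proposition 2.3.1, so Lemma 2.2.2 yields
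$$\Phi^PX\simeq B\wedge_{B^{hQ}}(\Phi^PX)_{hQ}\simeq*. \qquad∎$$

## 5. Galois theory I

### 5.1. Separability and normal subgroups

**Proposition 5.1.1.** *Suppose that $C=B^{hK}$ is dualizable over $A$. Then $C$ is separable over $A$. If $K$ is normal, then $A\to C$ is $G/K$-Galois.*

*Proof.* The module $C\wedge_AC$ is dualizable, hence complete. By Proposition 2.3.1 there are equivalences of commutative algebras
$$C\wedge_AC\simeq(B\wedge_AC\wedge_AC)^{hG}\simeq F\bigl((G/K\times G/K)_+,B\bigr)^{hG}. \tag{5.1.2}$$
The multiplication of $C$ corresponds to restriction to the diagonal. The diagonal and its complement are $G$-subsets. So the multiplication is the projection onto one factor in a product decomposition of $C\wedge_AC$, and it has a bimodule section.

If $K$ is normal, then $G/K$ acts on $C=F(G/K_+,B)^{hG}$ by right translation, and $C^{h(G/K)}\simeq B^{hG}\simeq A$. Under (5.1.2), the component of $h\colon C\wedge_AC\to\prod_{G/K}C$ indexed by $y$ is restriction to the $G$-orbit $\{(x,xy)\mid x\in G/K\}$. These orbits partition $G/K\times G/K$, so $h$ is an equivalence. ∎

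Parts (a) and (b) of Theorem 1.2 now follow from Propositions 2.3.1 and 5.1.1 together with Corollary 4.1.4. Using Theorem 4.2.3 in place of that corollary gives the first assertion of Theorem 1.3.

## 6. Galois theory II

In this chapter $B$ is connected and $A$ is arbitrary.

### 6.1. Recovering the subgroups

**Proposition 6.1.1.** *For subgroups $K,L\subset G$, the space $\mathcal C_A(B^{hK},B^{hL})$ is equivalent to the set $(G/K)^L$. The algebra $B^{hK}$ is connected, and the factorization $A\to B^{hK}\to B$ determines $K$.*

*Proof.* By Proposition 2.3.1,
$$\mathcal C_A(B^{hK},B)\simeq\mathcal C_B\Bigl(\prod_{G/K}B,\,B\Bigr).$$
The right hand side is the discrete set of families of orthogonal idempotents in $\pi_0B$, indexed by $G/K$, with sum $1$; compare [Rog08, 11.1.1]. Since $B$ is connected, this set is $G/K$. The coset $gK$ corresponds to the canonical map $B^{hK}\to B$ followed by $g$.

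Taking $L$-homotopy fixed points gives the first claim. It also follows that $K$ is the stabilizer of the homotopy class of the canonical map. Finally, the space of idempotents of $B^{hK}$ is $\mathcal C_A(A\times A,B)^{hK}\simeq\{0,1\}$. ∎

### 6.2. The Galois correspondence

**Theorem 6.2.1.** *Let $A\to C\xrightarrow{f}B$ be a factorization through a commutative $A$-algebra such that $B\wedge_AC$ is separable over $B$. This holds, for instance, if $C$ is separable over $A$. Then there is a subgroup $K\subset G$ and a lift $C\to B^{hK}$ of $f$ that identifies $B^{hK}$ with $C^\wedge_B$.*

*This lift is an equivalence if $C\to B$ is faithful. It is also an equivalence if $C$ is connected and dualizable over $A$.*

*Proof.* Put $D=B\wedge_AC$, with $G$ acting through $B$, and let $\phi\colon D\to B$ be the $B$-algebra map extending $f$. Separability says that the multiplication $D\wedge_BD\to D$ is the localization at an idempotent. Base change along $\phi$ in one factor shows that $\phi$ itself is the localization at an idempotent $e\in\pi_0D$.

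The idempotent $e$ is primitive, since $D[e^{-1}]\simeq B$ is connected. Any two of its translates $g(e)$ are therefore equal or orthogonal. Let $K$ be the stabilizer of $e$. The unit $B\to D[e^{-1}]$ is a $K$-equivariant equivalence. So the translates of $e$ give a $G$-equivariant splitting of $B$-algebras
$$D\simeq F(G/K_+,B)\times D',$$
in which $e$ is the characteristic function of the coset $K$. Taking homotopy fixed points, we get
$$C\longrightarrow D^{hG}\simeq B^{hK}\times(D')^{hG}. \tag{6.2.2}$$
The first component of this map lifts $f$. In particular, $K$ acts on $B$ through $C$-algebra maps.

As in the proof of Proposition 2.3.1, the map $h$ for $C\to B$ is the composite equivalence
$$B\wedge_CB\simeq D[e^{-1}]\wedge_CB\simeq(B\wedge_AB)[e^{-1}]\simeq F(K_+,B).$$
Hence $C^\wedge_B\simeq B^{hK}$ by (R4).

The $C$-module $B$ is a retract of $B\wedge_AC$, so it is dualizable by (R1). If it is also faithful, then $C\simeq C^\wedge_B$ by (R4).

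If $C$ is dualizable over $A$, then it is complete, so (6.2.2) is an equivalence. If $C$ is moreover connected, then the factor $(D')^{hG}$ is trivial. ∎

*Proof of Theorem 1.4.* By Proposition 2.3.1, $B^{hK}\to B$ is $K$-Galois and $B\wedge_AB^{hK}$ is separable over $B$. By (R4), $B^{hK}$ is its own completion along $B$. So the map in the theorem is well defined. It is injective by Proposition 6.1.1 and surjective by Theorem 6.2.1. ∎

*Proof of Theorem 1.2(c) and of the last assertion of Theorem 1.3.* In both situations every $B^{hK}$ is separable and dualizable over $A$, by part (a). It is connected, and it determines $K$, by Proposition 6.1.1. Conversely, every connected, separable and dualizable intermediate algebra is a fixed algebra, by Theorem 6.2.1. ∎

In each case the inverse bijection sends $C$ to $\pi_0\mathcal C_C(B,B)$, by Proposition 6.1.1 applied to the Galois extension $C\to B$.

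## 7. Counterexamples

### 7.1. A compact Lie Galois group

Here $E=S$.

*Proof of Theorem 1.5.* Let $B$ be the Hochschild homology spectrum of $\mathbb Q[y^{\pm1}]$ over $\mathbb Q$. This is a commutative $H\mathbb Q$-algebra with $\mathbb T$-action. By the Hochschild–Kostant–Rosenberg theorem,
$$\pi_*B=\mathbb Q[y^{\pm1}]\oplus\mathbb Q[y^{\pm1}]\,dy,\qquad|dy|=1,$$
and the fundamental class of $\mathbb T$ acts by the de Rham differential $d$. Let $C_2$ act by $y\mapsto-y$. Put $G=\mathbb T\times C_2$ and $A=B^{hG}$.

We first check that $A\to B$ is $G$-Galois. In $\mathcal M_B^{hC_2}$, the module $F(C_{2+},B)$ is the sum of $B$ and its twist by the sign representation. Multiplication by the unit $y$ identifies these two summands. Coinducing to $G$ shows that $F(G_+,B)$ is a sum of two copies of $F(G/C_{2+},B)$.

The space $G/C_2$ is the unit circle in a complex character of $G$. By the rational Thom isomorphism, $F(G/C_{2+},B)$ is the cofiber of the Euler class $t\colon\Sigma^{-2}B\to B$, where $t\in\pi_{-2}A$. So Lemma 2.2.1 applies.

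Now let $C=B^{h\mathbb T}$, and let $B_-$ be the summand of $B$ on which $C_2$ acts by sign. Then $C\simeq A\vee B_-^{h\mathbb T}$ as an $A$-module. The map
$$d\colon\pi_0B_-\to\pi_1B_-,\qquad y^n\mapsto ny^{n-1}dy\quad(n\text{ odd}),$$
is bijective. The homotopy fixed point spectral sequence has $E^2=\pi_*(B_-)[t]$ and $d^2(\omega)=t\,d\omega$. Hence $\pi_*B_-^{h\mathbb T}$ is concentrated in degree $1$, and $A[t^{-1}]\simeq C[t^{-1}]$.

This localization is non-trivial. Indeed, setting $y=1$ gives a ring map $C\to F(B\mathbb T_+,H\mathbb Q)$ that takes $t$ to a polynomial generator.

After inverting $t$, the map $h\colon C\wedge_AC\to C\times C$ is therefore the diagonal $A[t^{-1}]\to A[t^{-1}]\times A[t^{-1}]$ of a non-trivial ring. It is not an equivalence. ∎

The subgroup $\mathbb T\subset G$ is normal and allowable in the sense of [Rog08, 7.2.1]. So the only hypothesis of [Rog08, 7.2.3] that fails here is faithfulness.

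### 7.2. General stable homotopy theories

**Example 7.2.1.** Let $k=\mathbb F_4$, $G=C_6$ and $K=C_2$. Let $\mathcal T$ be the thick subcategory of the bounded derived category of $kG$ generated by $k$ and $kG$. It is closed under $\otimes_k$, so $\operatorname{Ind}(\mathcal T)$ is a $k$-linear stable homotopy theory in the sense of [Mat16], with compact unit $k$.

Let $B$ be the algebra of functions $G\to k$, with its second translation action. For $X\in\mathcal T$ and $H\subset G$, maps from $X$ to $B^{hH}$ in $\operatorname{Ind}(\mathcal T)$ agree with derived $kG$-maps from $X$ to the module of functions on $G/H$. Taking $H=G$ shows that $k\simeq B^{hG}$. The map $h$ is clearly an equivalence, so $k\to B$ is $G$-Galois.

If $B^{hK}$ were dualizable, it would be compact and so would lie in $\mathcal T$. Taking $X=kG$ would identify it with the module of functions on $G/K$. That module has a non-trivial character as a summand, which is not projective and lies outside the principal block. But the components of an object of $\mathcal T$ outside the principal block are perfect complexes. Hence $B^{hK}$ is not dualizable.

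Thus Theorems 4.1.1 and 4.2.3 both fail for general stable homotopy theories. For commutative $S$-algebras the following remains open.

**Question 7.2.2.** Is $B^{hK}$ dualizable over $A$ for every finite $G$-Galois extension $A\to B$ and every $K\subset G$?

By Chapters 5 and 6, a positive answer would remove the hypothesis on $A$ from Theorem 1.2. The smallest groups not covered by Theorem 1.3 are $C_4$ and $C_2\times C_2$.
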